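# The complexity threshold for Hamilton (k/2)-cycles and the Garbe–Mycroft conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every even $k\ge4$ and every $c>1/k$, we show that the existence of a Hamilton $(k/2)$-cycle in an $n$-vertex $k$-graph of minimum codegree at least $cn$ can be decided in polynomial time. The problem is known to be NP-complete for $c<1/k$. We also prove the conjecture of Garbe and Mycroft characterising the Hamiltonian $4$-graphs of minimum codegree at least $n/3$.

## 1. Introduction

Let $k=2s\ge4$, and let $H$ be a $k$-graph on a set $V$ of $n$ vertices. For a $(k-1)$-set $Z$, let $N_H(Z)$ be the set of vertices that complete $Z$ to an edge. The minimum codegree is $\delta(H)=\min_Z|N_H(Z)|$.

A *block* is an $s$-subset of $V$. In the *block graph* $G(H)$, two blocks are adjacent if their union is an edge of $H$. A *path* or *cycle* in $H$ means a path or cycle of $G(H)$ whose blocks are pairwise disjoint. A Hamilton $(k/2)$-cycle is a cycle covering $V$, and $H$ is *Hamiltonian* if it has one. Let $\mathrm{HAM}(k,k/2,c)$ be the problem of deciding Hamiltonicity when $\delta(H)\ge cn$.

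Suppose that $k=4$ and $n$ is even, and let $\{A,B\}$ be a bipartition of $V$. A set is *even* or *odd* according to the parity of its intersection with $A$. Odd pairs are called *split* and even pairs *connate*. The bipartition is *even-good* if one of the following holds:

* $|A|$ is even, or $|A|=|B|$;
* there are two odd edges that are disjoint or intersect in a split pair;
* $|A|=|B|+2$ and two odd edges intersect in a pair inside $A$, or the same holds with $A$ and $B$ exchanged.

Let $\rho\in\{0,1,2,3\}$ satisfy $\rho\equiv n/2-2|A|\pmod 4$. The bipartition is *odd-good* if there are vertex-disjoint paths of even edges with $\rho$ edges in total, or if $\rho=3$ and some edge has exactly two vertices in $A$. The four values of $\rho$ are cases (v)–(viii) of [5, Definition 2.1].

### Previous results

Karpiński, Ruciński and Szymańska [8] showed that $\mathrm{HAM}(k,k/2,c)$ is NP-complete for $c<1/k$; see [5, Theorem 1.2]. For $c>1/2$ the problem is trivial, by a theorem of Rödl, Ruciński and Szemerédi [12]. The exact Dirac thresholds are determined in [5, 6].

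Garbe and Mycroft [5] proved that, for some $\varepsilon>0$, a large $4$-graph of even order with $\delta(H)\ge(1/2-\varepsilon)n$ is Hamiltonian if and only if every bipartition is even-good and odd-good. They conjectured that $\delta(H)\ge n/3$ suffices. Gan, Han and Wang [4] proved this for $\delta(H)\ge(1/3+\gamma)n$, and solved $\mathrm{HAM}(4,2,c)$ in time $O(n^{13})$ for $c>1/3$.

To our knowledge, the conjecture remained open. So did the complexity for $1/4<c\le1/3$ when $k=4$, and for $1/k<c<1/2$ when $k\ge6$.

### New results

**Theorem 1.** For every even $k\ge4$ and every $c>1/k$, the problem $\mathrm{HAM}(k,k/2,c)$ has a deterministic polynomial-time algorithm. The degree of the polynomial depends only on $k$.

Unless P = NP, the constant $1/k$ is best possible for every even $k\ge4$.

**Theorem 2.** Let $n$ be even and sufficiently large, and let $H$ be an $n$-vertex $4$-graph with $\delta(H)\ge n/3-1$. Then $H$ is Hamiltonian if and only if every bipartition of $V$ is even-good and odd-good. This is false with $n/3-4$ in place of $n/3-1$.

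In particular, the Garbe–Mycroft conjecture is true. Its proof uses the following structural result.

**Theorem 3.** For every even $k\ge4$ there is $C_k$ such that the following holds for all $c>1/k$ and all sufficiently large $n$ divisible by $k/2$. If $\delta(H)\ge cn$, and $G(H-W)$ is connected and non-bipartite for every set $W$ of at most $C_k$ vertices, then $H$ is Hamiltonian.

We do not optimise the running time, and we do not settle the boundary case $c=1/k$.

### Method

The block graph may have several components, and a Hamilton cycle may be confined to one that has a space barrier. Space barriers are the usual source of NP-hardness. Our main new step (Section 2) shows that such a component is *exactly* determined by a partition of $V$ into at most three classes, which makes it easy to handle (Section 3). In all other cases, Hamiltonicity reduces to an equation in a bounded abelian group (Section 4).

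We use absorption [12], reachability [10] and robust edge lattices [7, 9]. Our absorbers are the swap absorbers of [11], in the form used in [4]. The random partition in Section 3, the bipartite half of Lemma 6.1, and Claim 6.2 develop arguments from [4].

### Conventions

Throughout, $n$ is sufficiently large and $0<\gamma<1/10$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $k$. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$, and $X+y$ for $X\cup\{y\}$. We use the following standard fact.

**(Z)** In an abelian group of order at most $m$, every sequence of $m$ elements has a nonempty subsequence with sum zero. Consequently, any finite sequence can be made to sum to zero by deleting fewer than $m$ terms.

## 2. Closed families

In this section $\delta(H)\ge D:=(1/k+\gamma)n$. A nonempty family $K$ of blocks is *closed* if it is a union of components of $G(H)$. Fix such a family. A *$K$-edge* is an edge that is the union of two members of $K$. The letter $X$ always denotes an $(s-1)$-set, and
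$$K(X)=\{y\notin X: X+y\in K\}.$$

Two vertices are *twins* if transposing them preserves $K$. This is an equivalence relation, and in this section *class* means twin class. The *type* of a set records the sizes of its intersections with the classes. Membership of a block in $K$ depends only on its type. A class $Y$ is *pure* if $K(X)\subseteq Y$ whenever $K(X)$ meets $Y$; in that case $K(X)=Y\setminus X$.

**Lemma 2.1.**

(a) $|K(X)|\ge D$ for every $X$. Hence every vertex lies in a block of $K$ whose other vertices avoid any given $2k$ vertices, and every pure class has size at least $D$.

(b) Let $X,X'$ be disjoint. Partition $V\setminus(X\cup X')$ into cells $C_{ij}$, where $i,j\in\{0,1\}$ indicate membership in $K(X)$ and $K(X')$ respectively. If $y\in C_{ij}$, then $N_H(X\cup X'+y)\subseteq C_{ji}$. Hence $C_{ij}\ne\emptyset$ implies $|C_{ij}|,|C_{ji}|\ge D$.

(c) If $u,v$ are not twins, there is a set $X$, avoiding $u,v$ and any given $2k$ vertices, with $X+u\in K$ and $X+v\notin K$.

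*Proof.* (a) Any member of $K$ has a neighbour $T$ disjoint from $X$. Then $T\in K$, so $N_H(T\cup X)\subseteq K(X)$.

(b) An edge $X\cup X'\cup\{y,y'\}$ splits both as $(X+y)\cup(X'+y')$ and as $(X'+y)\cup(X+y')$.

(c) There is a set $X_0$ avoiding $u,v$ such that exactly one of $X_0+u$ and $X_0+v$ lies in $K$. Extend $X_0\cup\{u,v\}$ to an edge by adding a set $X_1$ that avoids the given vertices. This is possible because $s\ge2$. Then $X_1+v\in K$ if and only if $X_0+u\in K$, and likewise with $u,v$ exchanged. One or two such steps give $X$. ∎

**Lemma 2.2.**

(a) If $K(X)$ meets a class $Y$ but is not contained in it, then $|K(X)\setminus Y|\ge D$ and $|K(X)|\ge2D$.

(b) If $K(X)$ is contained in a class, then that class is pure. By (a), this applies whenever $|K(X)|<2D$.

(c) If a block of $K$ meets a pure class, then all its vertices lie in pure classes.

*Proof.* (a) Take $u\in K(X)\cap Y$ and $v\in K(X)\setminus Y$. Lemma 2.1(c) gives a set $X'$ disjoint from $X$ for which $u\in C_{11}$ and $v\in C_{10}$. Both cells have size at least $D$. The cell $C_{10}$ avoids $Y$, because $Y\setminus X'\subseteq K(X')$.

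(b) Suppose $K(X)\subseteq Y$ and $K(X')$ meets $Y$. If $X,X'$ are disjoint, then $C_{10}=\emptyset$, and so $C_{01}=\emptyset$. Thus $K(X')\subseteq Y\cup X$, and (a) gives $K(X')\subseteq Y$. In general, use Lemma 2.1(a) to choose $X''$ disjoint from $X\cup X'$ such that $K(X'')$ meets $Y$, and apply the disjoint case twice.

(c) Write the block as $U+a+y$, with $y$ in a pure class $Y$. By (b), it suffices to show that every $a'\in K(U+y)$ is a twin of $a$. If not, choose $X$ disjoint from $U\cup\{a,a'\}$ with $X+a\in K$ and $X+a'\notin K$. Take $y'\in N_H(X\cup U\cup\{a,a'\})$. Then $U+a'+y'\in K$. Since $y\in K(U+a')$, purity gives $y'\in Y$. Hence $U+a+y'\in K$, and so its neighbour $X+a'$ lies in $K$. This is a contradiction. ∎

A class is *small* if its size is at most $2D-\gamma n$. We call $K$ **special** if there are at most three classes, all classes are pure, and every block of $K$ meets a small class.

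**Lemma 2.3.** Let $1/n\ll\eta\ll\alpha,\gamma,1/k$. Suppose that $w:V\to[0,2]$ vanishes on a set $Z$ of at least $\alpha n$ vertices, that $w(V)\le(2/k+\gamma/2)n$, and that all but at most $\eta n^k$ of the $K$-edges have weight at least $2$. Then $K$ is special.

*Proof.* Put $\xi=\gamma/100$ and choose $\eta\ll\nu\ll\nu'\ll\alpha,\gamma,1/k$. Note that $w(V)\le2D-1.5\gamma n$. We first prove the following statement.

**(M)** Any family of at least $\nu n^{s-1}$ sets of size $s-1$, each of weight at most $t$, contains $X,X'$ such that $K(X)\cup K(X')$ contains at least $\min(D,|K(X)|/2)-\xi n$ disjoint pairs, each of weight at least $2-2t$.

Call a $K$-edge *light* if its weight is less than $2$. By averaging, the family contains disjoint $X,X'$ whose union lies in at most $\sqrt\eta\,n^2$ light edges. Consider the link graph of $X\cup X'$ on $C_{11}\cup C_{10}\cup C_{01}$. By Lemma 2.1(b), it has minimum degree at least $D$, and its edges come from $K$-edges. Delete the at most $2\eta^{1/4}n$ vertices incident with more than $\eta^{1/4}n$ light edges, and then delete the remaining light edges. Now (M) follows, since every graph $F$ has a matching of size $\min(\delta(F),\lfloor|F|/2\rfloor)$.

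*Step 1: the classes $V_0$ and $V_1$.* Call $X$ *narrow* if $|K(X)|\le2D-1.2\gamma n$. Then
$$\text{fewer than }\nu n^{s-1}\text{ sets }X\subseteq Z\text{ are not narrow},\tag{1}$$
since otherwise (M) with $t=0$ gives $w(V)\ge2D-1.22\gamma n$.

If $X$ is narrow, then by Lemma 2.2 the set $K(X)$ lies in a small pure class, and all vertices of $X$ lie in pure classes. There are fewer than $k$ pure classes. Hence at least $\nu'n^{s-1}$ narrow subsets of $Z$ have the same type $\tau$.

Let $V_1$ be the small pure class containing $K(X)$ for the sets $X$ of type $\tau$. Let $V_0$ be a class met by these sets; possibly $V_0=V_1$. Then $V_0$ is pure and $|V_0\cap Z|\ge\nu'n$. By (M), $w(V_1)\ge D-2\xi n$. Therefore $V_2:=V\setminus(V_0\cup V_1)$ satisfies
$$w(V_2)\le D-1.48\gamma n.\tag{2}$$

*Step 2: $V_2$ is empty or a small pure class.* Let $\mathcal U$ consist of the $(s-2)$-subsets of $Z$ whose type is $\tau$ with one vertex of $V_0$ removed. Then $|\mathcal U|\ge\nu'n^{s-2}$.

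Let $U\in\mathcal U$ and $b\notin U$. If $b\in V_0$, then $K(U+b)=V_1\setminus(U+b)$. It follows that if $b\in V_1$, then $K(U+b)$ meets $V_0$, and so lies in $V_0$. Hence
$$K(U+a)\subseteq V_2\quad\text{for all }U\in\mathcal U\text{ and }a\in V_2\setminus U.\tag{3}$$

Suppose that $|V_2|>2D-1.2\gamma n$. Let $t$ be the largest weight among the $\lceil\xi n\rceil$ lightest vertices of $V_2$. By (2), $t\le1$. Apply (M) to the sets $U+a$, where $U\in\mathcal U$ and $a\notin U$ is one of these vertices. By (3), we obtain $\lceil D/2-\xi n\rceil$ disjoint pairs in $V_2$, each of weight at least $2-2t$. At least $|V_2|-D-\xi n$ other vertices of $V_2$ have weight at least $t$. Thus
$$w(V_2)\ge(1-t)(D-2\xi n)+t(D-1.21\gamma n)\ge D-1.21\gamma n,$$
contradicting (2).

So $|V_2|\le2D-1.2\gamma n$. Given $a\in V_2$, choose $U\in\mathcal U$ avoiding $a$. By (3), the set $U+a$ is narrow, so $a$ lies in a pure class. Pure classes have size at least $D$, so $V_2$ contains at most one. This completes Step 2.

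*Step 3.* It remains to exclude the possibility that $V_0$ is not small and contains a block of $K$. In that case all $s$-subsets of $V_0$ lie in $K$, so no $X\subseteq V_0\cap Z$ is narrow. This contradicts (1). ∎

**Lemma 2.4.** Let $1/n\ll\eta\ll\alpha,\gamma,1/k$ and $1/n\ll1/q$. Suppose $K$ is not special. Let $E$ consist of all but at most $\eta n^k$ of the $K$-edges, and let $W\subseteq V$ with $|W|\le\gamma n/5$. Then all but at most $\alpha n$ vertices of $H-W$ can be covered by disjoint paths in $H-W$, each consisting of $2q$ blocks of $K$ and using only edges of $E$.

*Proof.* Take $\varepsilon\ll\eta$ and apply the weak hypergraph regularity lemma [1] to $E$ on $V\setminus W$. We obtain an exceptional set of size at most $\varepsilon n$ and a bounded number $t\ge1/\varepsilon$ of clusters of equal size $n'$, such that all but at most $\varepsilon t^k$ of the $k$-tuples of clusters are $\varepsilon$-regular. The reduced $k$-graph consists of the regular $k$-tuples of density at least $\eta$.

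Take a maximum fractional matching $(x_f)$ and a minimum fractional vertex cover $u$ of the reduced $k$-graph. By linear programming duality, $u$ has total weight at most $t/k$ and vanishes on every unsaturated cluster.

Suppose at least $\alpha t/2$ clusters are unsaturated. Put $w=2u$ on the clusters and $w=2$ elsewhere. Then $w(V)\le2n/k+2|W|+2\varepsilon n$. The function $w$ vanishes on at least $\alpha n/4$ vertices, and at most $3\eta n^k$ of the $K$-edges have weight less than $2$. This contradicts Lemma 2.3.

So fewer than $\alpha t/2$ clusters are unsaturated. For each reduced edge $f$, greedily choose $\lfloor(1-\varepsilon)x_fn'/q\rfloor$ paths, each with $q$ vertices in every cluster of $f$. To see that this is possible, note that each cluster always has at least $\varepsilon n'$ unused vertices. So $E$ has density at least $\eta/2$ between the unused parts of the clusters of $f$. At least a $2^{-k}$ proportion of these edges split into members of $K$ according to the same halving of $f$. By Erdős's theorem [2], those edges contain a complete $k$-partite $k$-graph with parts of size $q$, which contains the required path. In total at most $\alpha n$ vertices remain uncovered. ∎

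## 3. Completing a cycle when degrees exceed one half

Suppose that $V'\subseteq V$ omits $O(1)$ vertices and is partitioned into at most three classes, each of size $\Omega(n)$. Types refer to this partition. For a block $S$ and a block type $\tau$, let $d(S,\tau)$ be the proportion of blocks of type $\tau$ that are adjacent to $S$.

Suppose $\tau$ involves a class $Y$, and $N_H(S\cup X)\cap V'\subseteq Y$ for every $X\subseteq V'\setminus S$ whose type is $\tau$ with one vertex of $Y$ removed. Averaging over $X$ gives
$$d(S,\tau)\ge\delta(H)/|Y|-o(1).\tag{4}$$

**Lemma 3.1.** Let $U\subseteq V'$ omit $O(1)$ vertices, and suppose the type of $U$ is $\sum_\tau x_\tau\tau$ with nonnegative integers $x_\tau$. Then $U$ can be partitioned into blocks, $x_\tau$ of each type $\tau$, so that every block $S$ of $H$ is adjacent to $x_\tau d(S,\tau)\pm o(n)$ of the chosen blocks of type $\tau$.

*Proof.* Take any partition with these numbers, and permute the vertices of $U$ uniformly at random within each class. The expected count is $x_\tau d(S,\tau)+O(1)$, and a transposition changes the count by at most $2$. Azuma's inequality for random permutations and a union bound finish the proof. ∎

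**Lemma 3.2.** Let $F$ be a graph on $h\ge3$ vertices with $f$ prescribed disjoint pairs of vertices, and suppose $\delta(F)>(h+f)/2$. Then $V(F)$ has a cyclic ordering in which every prescribed pair is consecutive and all other consecutive pairs are edges. The same holds if instead $F$ is bipartite with both sides of size $h$ and each prescribed pair meets both sides.

*Proof.* This is the usual rotation argument. Choose a cyclic ordering with the prescribed pairs consecutive, alternating between the sides in the bipartite case, that has the fewest other consecutive non-edges. Write $u^+$ for the successor of $u$. Suppose $xx^+$ is an unprescribed non-edge. More than $f$ vertices $u$ satisfy both $u\in N_F(x)$ and $u^+\in N_F(x^+)$. Choose one for which $uu^+$ is not prescribed. Reversing the segment from $x^+$ to $u$ gives a better ordering, a contradiction. ∎

**Proposition 3.3.** Let $|R|=O(1)$. Suppose $H-R$ satisfies the codegree condition of Section 2 and $K$ is a special closed family in $H-R$. Suppose $H$ contains disjoint paths, each with at least two blocks and with $O(1)$ vertices in total, such that:

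* the paths cover $R$, and their ends lie in $K$;
* the uncovered vertices can be partitioned into blocks of $K$.

Then $H$ is Hamiltonian.

*Proof.* Every type $\tau$ in $K$ involves a small pure class. For $S\in K$ we have $N_{H-R}(S\cup X)\subseteq K(X)$, so (4) gives
$$d(S,\tau)\ge\frac{1/k+\gamma}{2/k+\gamma}-o(1).$$
This exceeds $1/2$ by a positive constant. Repartition the uncovered vertices using Lemma 3.1. Then apply Lemma 3.2 to the subgraph of $G(H)$ induced by the resulting blocks and the ends of the paths, prescribing the two ends of each path as a pair. ∎

## 4. Bounded certificates

In Sections 4 and 5 we assume that $s\mid n$ and $\delta(H)\ge(1/k+2\gamma)n$. Put $G=G(H)$ and $N=\binom ns$. Double counting shows that each $j$-set with $j<k$ lies in at least $(1/k+\gamma)\binom n{k-j}$ edges. In particular, $\delta(G)\ge N/k$.

### 4.1 Partitions

The following lemma is an application of dependent random choice (see [3]).

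**Lemma 4.1.** There is $\beta=\beta(k)>0$ with the following property. Consider a bipartite graph with sides $\mathcal A,\mathcal B$, where $|\mathcal A|$ is large and every vertex is adjacent to at least a $1/k$ proportion of the other side. In polynomial time we can find a partition $A_1,\dots,A_r$ of $\mathcal A$ and sets $B_1,\dots,B_r\subseteq\mathcal B$ such that:

(i) $|A_i|\ge\beta|\mathcal A|$ and $|B_i|\ge\beta|\mathcal B|$;

(ii) every member of $A_i$ has at least $|B_i|/(2k)$ neighbours in $B_i$;

(iii) if $B',B''\subseteq B_i$ both have size at least $|B_i|/(4k)$, then there are at least $\beta|\mathcal A||\mathcal B|^2$ walks of length two from $B'$ to $B''$.

*Proof.* Put $c=1/k$, $\varepsilon=c^2/32$ and $\sigma=\varepsilon c^2/2$. Call an ordered pair in $\mathcal B$ *poor* if it has fewer than $\sigma|\mathcal A|$ common neighbours. Let $p(B)$ count the poor pairs in a set $B$.

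Let $\mathcal B'$ be the part of $\mathcal B$ not yet used. For uniformly random $z\in\mathcal A$, its neighbourhood $B$ in $\mathcal B'$ satisfies
$$\mathbb E\big[|B|^2-p(B)/\varepsilon\big]\ge(c^2-\sigma/\varepsilon)|\mathcal B'|^2=c^2|\mathcal B'|^2/2.$$
So by trying every $z$ we find $B\subseteq\mathcal B'$ with $|B|\ge c|\mathcal B'|/2$ and $p(B)\le\varepsilon|B|^2$. Remove such sets until $|\mathcal B'|<c|\mathcal B|/2$. This gives disjoint sets $B_1,\dots,B_r$, each of size at least $c^2|\mathcal B|/4$.

In (iii), at least $c^2|B_i|^2/32$ pairs of $B'\times B''$ are not poor, which gives the required walks.

Let $A_i'$ be the set of vertices with at least $c|B_i|/2$ neighbours in $B_i$. These sets cover $\mathcal A$, and each has size at least $c|\mathcal A|/2$ by double counting. Choose disjoint subsets $A_i\subseteq A_i'$ of size $\lfloor c|\mathcal A|/(2r)\rfloor$. Then add each remaining vertex to some $A_i$ for which it belongs to $A_i'$. ∎

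Fix the following constants, which depend only on $k$:
$$r_0=\lfloor1/\beta\rfloor,\qquad m=k^{r_0},\qquad M=10kmr_0^2.$$
Apply Lemma 4.1 to the adjacency relation of $G$, with both sides equal to the set of all blocks. We obtain a partition $P_1,\dots,P_r$ of the blocks, where $r\le r_0$, and families of blocks $B_1,\dots,B_r$.

For each $i\le j$, choose a maximal matching among the edges $S\cup T$ of $H$ with $S\in P_i$ and $T\in P_j$. If it has at least $M$ edges, make $ij$ an edge (or loop) of a graph $\mathcal R$ on $[r]$. Let $R$ be the set of vertices covered by the matchings with fewer than $M$ edges. Then $|R|=O(1)$.

Call $I\subseteq[r]$ *admissible* if it is a nonempty union of components of $\mathcal R$. Let $K_I$ consist of the blocks of $\bigcup_{i\in I}P_i$ that avoid $R$. By maximality of the matchings, $K_I$ is closed in $H-R$. Section 2 applies to $H-R$, and we call $I$ *special* if $K_I$ is special.

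### 4.2 A finite group

For the rest of Section 4, fix a non-special admissible set $I$, and write $K=K_I$.

Apply Lemma 4.1 again, now with $\mathcal A=V$ and
$$\mathcal B=\{(S,X):S\in K,\ |X|=s-1,\ S\cap X=\emptyset\}.$$
Here $v$ is adjacent to $(S,X)$ if $v\in N_H(S\cup X)$. The degree hypothesis follows from the bounds at the start of this section. We obtain a partition $V_1,\dots,V_d$ of $V$, with parts of size at least $\beta n$. By (ii) and (iii),
$$\text{any }u,v\in V_a\text{ are joined by }\Omega(n^{2k-1})\text{ walks }u,(S_1,X_1),z,(S_2,X_2),v.\tag{5}$$

The *index* of $U\subseteq V$ is $\mathbf i(U)=(|U\cap V_a|)_{a\le d}$. Fix a rational $\mu\ll\gamma,1/k$. A vector is *robust* if it is the index of at least $\mu n^k$ of the $K$-edges. Let $L\subseteq\mathbb Z^d$ be the lattice generated by the robust vectors, and put
$$\Gamma=\mathbb Z^d/L,\qquad\varphi(U)=\mathbf i(U)+L.$$
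Only $O(\mu n^k)$ of the $K$-edges have a non-robust index.

**Lemma 4.2.** $|\Gamma|\le m$.

*Proof.* Suppose a nonzero real linear form $f$ vanishes on $L$. Scale it so that its largest coefficient in absolute value, say the $a$th, equals $1$. Put $\zeta=\min(\beta,\gamma)/10$ and choose $W_0\subseteq V_a\setminus R$ of size $\lfloor\zeta n\rfloor$.

Apply Lemma 2.4 in $H-R$ with $q=1$, $\alpha=\zeta/4$, and the $K$-edges of robust index. It gives $|f(\mathbf i(V\setminus(R\cup W)))|\le\zeta n/4$ both for $W=\emptyset$ and for $W=W_0$. But these two values of $f$ differ by $|W_0|$, a contradiction.

So there are $d$ linearly independent robust vectors. Each has norm at most $k$, and Hadamard's inequality gives $|\Gamma|\le k^d\le m$. ∎

**Lemma 4.3.** For each $i\in I$ there is $g_i\in\Gamma$ such that:

(a) for any $S,S'\in P_i$ there are at least $\beta N^3/2$ paths $TZT'$ that avoid $S\cup S'$, have $T$ adjacent to $S$ and $T'$ adjacent to $S'$, and satisfy $\varphi(T\cup Z\cup T')=g_i$;

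(b) all but $O(\mu N)$ blocks $S\in P_i$ satisfy $\varphi(S)=-g_i$.

We call the paths in (a) *connectors* for $S,S'$.

*Proof.* Call an edge $ST$ of $G$ *atypical* if $S\cup T$ meets $R$, or if $S,T\in K$ and $\varphi(S\cup T)\ne0$. There are $O(\mu N^2)$ atypical edges.

Colour $T\in B_i$ with $\varphi(T)$ if $T\in K$, and with one extra colour otherwise. If a walk $TZT'$ with $T,T'\in B_i$ has no atypical edge, then $T$ and $T'$ have the same colour. So by Lemma 4.1(iii), the colours cannot be divided into two groups that each cover at least $|B_i|/(4k)$ blocks. Hence some colour class $B_i^*$ omits fewer than $|B_i|/(4k)$ members of $B_i$.

Every $S\in P_i$ has at least $|B_i|/(4k)$ neighbours in $B_i^*$. Thus all but $O(\mu N)$ of these blocks $S$ send a typical edge to $B_i^*$. Such a block lies in $K$. So the colour of $B_i^*$ is an element $g_i\in\Gamma$, and $\varphi(S)=-g_i$. This proves (b).

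For (a), apply Lemma 4.1(iii) to the neighbourhoods of $S$ and $S'$ in $B_i^*$. Discard the $O(\mu N^3)$ walks that use an atypical edge, repeat a vertex of $H$, or meet $S\cup S'$. ∎

### 4.3 Frames

A *frame* is a cyclic sequence of at least three pairwise disjoint blocks in which each consecutive pair is designated as one of the following:

* an *edge*, in which case the two blocks must be adjacent in $G$;
* an *$i$-link* for some $i\in I$, in which case both blocks must lie in $P_i$.

The *value* of a frame is the sum of $\varphi(S)$ over its blocks, plus $g_i$ for each $i$-link. A frame is *full* if it has an $i$-link for every $i\in I$. Replacing a link by a connector that avoids the frame preserves the value. We need one further operation.

**Insertion.** Suppose the frame has an $i$-link $SS'$. Let $Q,Q'$ be disjoint paths avoiding the frame, each with one end in $P_i$ and the other in $P_j$, where $j\in I$. Replace $SS'$ by an $i$-link from $S$ to $Q$, then $Q$, a $j$-link, $Q'$ traversed backwards, and an $i$-link to $S'$. The new frame has both an $i$-link and a $j$-link. Its value has increased by
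$$\varphi(V(Q))+\varphi(V(Q'))+g_i+g_j,$$
which does not depend on the link used.

Given many paths, we can pair up those whose ends lie in the same parts and apply (Z) to the increments. This proves the following.

**(I)** Given a full frame and any family of disjoint paths that avoid it and have ends in $K$, we can insert all but $O(1)$ of the paths so as to obtain a full frame of the same value.

**Proposition 4.4.** If there is a full frame of value $\varphi(V)$ with at most $M$ blocks, then $H$ is Hamiltonian.

*Proof.* Choose $1/n\ll1/q\ll\varepsilon\ll\mu$.

*Step 1: absorbers.* Put $b=2k+k(3k-1)$. An *absorber* is a system of $2k+1$ disjoint paths with ends in $K$ and $b$ vertices in total. It *absorbs* a $k$-set $e$ disjoint from it if there is a system of disjoint paths, with the same pairs of ends, covering exactly its vertices together with $e$. We claim that every $e=\{u_1,\dots,u_k\}$ of robust index is absorbed by at least $\mu^5n^b$ absorbers.

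Let $u,v$ lie in the same part $V_a$. Apply Cauchy–Schwarz to (5), fixing $(X_1,z,X_2)$ and choosing $(S_1,S_2)$ twice. This gives $\Omega(n^{3k-1})$ tuples $(S_1,X_1,S_1',z,S_2,X_2,S_2')$ such that:

* $S_1,S_1'\in K$ are adjacent to both $X_1+u$ and $X_1+z$;
* $S_2,S_2'\in K$ are adjacent to both $X_2+z$ and $X_2+v$.

When all vertices involved are distinct, the paths $S_1(X_1+z)S_1'$ and $S_2(X_2+v)S_2'$ can be replaced by $S_1(X_1+u)S_1'$ and $S_2(X_2+z)S_2'$. This takes in $u$ and releases $v$.

By pigeonhole, there are vectors $\tau_1+\tau_2=\mathbf i(e)$ and $\Omega(\mu n^k)$ adjacent pairs $S,T\in K$ with indices $\tau_1,\tau_2$. Two applications of Cauchy–Schwarz give $\Omega(\mu^4n^{2k})$ closed walks $STS'T'$ in $K$ with $\mathbf i(T)+\mathbf i(S')=\mathbf i(e)$.

For each such walk, write $T\cup S'=\{v_1,\dots,v_k\}$ with $v_j$ in the same part as $u_j$. Choose a tuple as above for each pair $(u_j,v_j)$. There are $\Omega(\mu^4n^b)$ choices in all, and only $O(n^{b-1})$ of them repeat a vertex or meet $e$. For the others, the path $ST'$ and the $2k$ three-block paths absorb $e$. Indeed, the three-block paths take in $e$ and release $T\cup S'$, and $ST'$ becomes $STS'T'$. This proves the claim.

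Select each of the $O(n^b)$ absorbers independently with probability $\varepsilon n^{1-b}$. By the Chernoff and Markov inequalities, with positive probability we select $O(\varepsilon n)$ absorbers, of which $O(\varepsilon^2n)$ pairs intersect, and at least $\varepsilon\mu^5n/2$ absorb any given $k$-set of robust index. Discard those that meet another selected absorber or the frame.

Insert the paths of the remaining absorbers using (I). Then greedily replace links by connectors, keeping just one $i$-link for each $i\in I$. This is possible because $O(\varepsilon n)$ vertices meet only $O(\varepsilon N^3)$ connectors. We now have a full frame $F$ of value $\varphi(V)$ on $O(\varepsilon n)$ vertices. For each $k$-set of robust index, $F$ contains at least $\varepsilon^2n$ disjoint absorbers for it.

*Step 2: reserved sets.* Put $h=\lfloor\varepsilon^3n\rfloor$. Choose a set $Q$ outside $F$ with $\mathbf i(Q)=h\sum_\tau\tau$, where the sum is over all robust vectors.

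Any two blocks in the same $P_i$, with $i\in I$, have $\Omega(n)$ disjoint connectors avoiding $F$ and $Q$. Form a set $J$ by including each vertex outside $F$ and $Q$ independently with probability $\varepsilon^4$. By Chernoff's inequality, we may assume that $|J|\le2\varepsilon^4n$ and that every such pair has at least $\varepsilon^{7k}n$ disjoint connectors inside $J$.

*Step 3: an almost spanning cycle.* By Lemma 2.4, all but $\varepsilon^4n$ of the vertices outside $F$, $Q$, $J$ and $R$ can be covered by disjoint paths, each consisting of $2q$ blocks of $K$. Insert all but $O(1)$ of them using (I). The resulting frame has $O(n/q)$ links, and we replace all of them by disjoint connectors in $J$. This gives a cycle $C$ with $\varphi(V(C))=\varphi(V)$.

*Step 4: absorption.* The set $U=V\setminus(V(C)\cup Q)$ satisfies $|U|\le4\varepsilon^4n$ and $\mathbf i(U)\in L$. We can write $\mathbf i(U)=\sum_\tau c_\tau\tau$ over the robust vectors, with integers $c_\tau=O(|U|)$. To see this, expand $\mathbf i(U)$ in a basis of $L$, and note that there are only $O(1)$ possible sets of robust vectors.

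Hence $h+c_\tau\ge0$ for all $\tau$, and $U\cup Q$ can be partitioned into $O(\varepsilon^3n)$ sets of size $k$ with robust indices. Absorbing them with distinct absorbers turns $C$ into a Hamilton cycle. ∎

## 5. Proofs of Theorems 1 and 3

### Proof of Theorem 1

Choose a rational $\gamma$ with $1/k+2\gamma\le c$. We reject if $s\nmid n$, and use brute force if $n$ is bounded.

Otherwise, compute $P_1,\dots,P_r$, $\mathcal R$ and $R$. For each admissible $I$, compute the twin classes of $K_I$ and decide whether $I$ is special. Then do the following.

* If $I$ is special, search for a path system as in Proposition 3.3 with at most $3(3mr_0^2+|R|)$ blocks. The partition condition depends only on types, and there are $O(1)$ block types. So we can test it by trying all possible numbers of blocks of each type.
* If $I$ is not special, compute $\Gamma$, $\varphi$ and the elements $g_i$. Search for a full frame of value $\varphi(V)$ with at most $M$ blocks.

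Accept if some search succeeds. This takes time $n^{O(1)}$. If we accept, then $H$ is Hamiltonian by Proposition 3.3 or 4.4.

Conversely, let $C$ be a Hamilton cycle. Call $i$ *heavy* if $C$ has at least $3mr_0$ blocks in $P_i$. Let $I$ be the union of the components of $\mathcal R$ that contain a heavy index. Then $I$ is admissible, and at most $3mr_0^2$ blocks of $C$ lie outside $\bigcup_{i\in I}P_i$. We show that the search succeeds for this $I$.

Suppose $I$ is special. At most $3mr_0^2+|R|$ blocks of $C$ lie outside $K_I$. The edges of $C$ incident with these blocks form the required path system, and the other blocks of $C$ partition the remaining vertices.

Suppose $I$ is not special. We use the following operation.

**Shortening.** Suppose an arc of a frame contains $3m$ blocks of $P_i$, where $i\in I$. Grouping them into consecutive triples gives $m$ disjoint intervals, each with both ends in $P_i$ and with nonempty interior. Replacing the interior of one interval by an $i$-link changes the value by an amount that does not depend on the other replacements. By (Z), some nonempty set of replacements preserves the value. The resulting frame is shorter, has an $i$-link, and is unchanged outside the arc.

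View $C$ as a frame of value $\varphi(V)$. It has disjoint arcs, one for each heavy $i$, containing $3m$ blocks of the corresponding $P_i$. To find them, scan along $C$ and end the current arc as soon as it contains $3m$ blocks from a heavy part not yet served. Each other unserved part loses fewer than $3m$ blocks to this arc, so all heavy parts are eventually served.

Shorten each of these arcs. We obtain a frame of value $\varphi(V)$ that has an $i$-link for each heavy $i$, and at most $3mr_0^2$ blocks outside $\bigcup_{i\in I}P_i$. Take a shortest frame with these three properties, and mark one $i$-link for each heavy $i$. The marked links cut the frame into at most $r$ arcs, none of which can be shortened. So the frame has at most $6mr_0^2$ blocks.

If the frame is not full, there is an edge $ij$ of $\mathcal R$ such that the frame has an $i$-link but no $j$-link. Choose $2m$ edges avoiding the frame from the matching for $ij$, and group them into $m$ pairs. By (Z), inserting some nonempty set of these pairs preserves the value. This creates a $j$-link and adds at most $4m$ blocks.

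After at most $r$ such steps the frame is full. It never has more than $10mr_0^2$ blocks, and hence never more than $M/2$ vertices. So the required edges are always available, and the search succeeds. ∎

### Proof of Theorem 3

Take $I=[r]$. Then $K_I$ contains every block of $H-R$. Its only twin class is not small, so $I$ is not special.

The *kind* of an ordered adjacent pair $(S,T)\in P_i\times P_j$ is $(i,j,\varphi(S\cup T))$. A kind is *frequent* if it is represented by $M$ disjoint edges of $H$. For each other kind, take a maximal matching of edges representing it, and let $W$ be the set of all vertices in these matchings. Then $|W|\le C_k:=kMmr_0^2$. Every edge of $G':=G(H-W)$ has a frequent kind, and by hypothesis $G'$ is connected and non-bipartite.

Form a digraph on $[r]$ with an arc $i\to j$ of weight $h+g_j$ for each frequent kind $(i,j,h)$. Arcs come in opposite pairs, and the digraph is strongly connected because $G'$ is connected. The weights of the closed walks at vertex $1$ form a submonoid of the finite group $\Gamma$, and hence a subgroup $\Lambda$.

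Every element of $\Lambda$ is the weight of a closed walk that visits all vertices and has length between $2$ and $2r+rm$. Indeed, take a spanning closed walk of length between $2$ and $2r$, and append a shortest closed walk with the remaining weight. The latter repeats no pair (vertex, accumulated weight), so its length is at most $rm$.

Choosing disjoint edges for the arcs of such a walk, and linking consecutive ones, gives a full frame. It has at most $M$ blocks, and its value is the weight of the walk. By Proposition 4.4, it suffices to show that $\varphi(V)\in\Lambda$.

Let $\Gamma'$ be the subgroup generated by the values $\varphi(S)$ of all blocks. It contains $\varphi(V)$, every $g_i$, and $\Lambda$. Suppose $\Lambda\ne\Gamma'$. Then there are a prime $p$ and a surjective homomorphism $\pi:\Gamma'\to\mathbb Z_p$ that vanishes on $\Lambda$.

Let $f(i)$ be the image under $\pi$ of the weight of a walk from $1$ to $i$. This does not depend on the walk. For each edge $ST$ of $G'$ with $S\in P_i$ and $T\in P_j$, we have
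$$\pi\varphi(S)+\pi\varphi(T)+\pi(g_j)=f(j)-f(i).\tag{6}$$
Define $\chi(S)=2\pi\varphi(S)+\pi(g_i)$ for $S\in P_i$. Adding (6) to its reverse shows that $\chi(S)+\chi(T)=0$ on every edge of $G'$.

If $p$ is odd, then $\chi$ vanishes on $G'$, since $G'$ is connected and non-bipartite. Taking $S\in P_i$ that avoids $W$ and has $\varphi(S)=-g_i$ gives $\pi(g_i)=0$.

If $p=2$, then connectivity shows that $\pi(g_i)$ has the same value $g$ for all $i$. If $g=1$, then by (6) the map sending $S\in P_i$ to $\pi\varphi(S)+f(i)$ properly $2$-colours $G'$. So again $\pi(g_i)=0$ for all $i$.

Lemma 4.3(b) now gives $\pi\varphi(S)=0$ for all but $O(\mu N)$ blocks. Every block shares its index with $\Omega(N)$ blocks, because $|V_a|\ge\beta n$ for all $a$. So $\pi\varphi$ vanishes on all blocks, contradicting the surjectivity of $\pi$. Hence $\varphi(V)\in\Gamma'=\Lambda$. ∎

## 6. The Garbe–Mycroft conjecture

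From now on $k=4$, so blocks are pairs. Given a labelling $\psi$ of the vertices by group elements, $\psi(U)$ denotes the sum of the labels in $U$. A string such as $0012$ describes the labels of a set.

### 6.1 Disconnected and bipartite block graphs

**Lemma 6.1.** Suppose $\delta(H)\ge D=(1/4+\gamma)n$ and $G(H)$ is disconnected or bipartite. Then there is a labelling of one of the following kinds, in which each label is used at least $\delta(H)$ times.

**(P)** $\psi:V\to\mathbb Z_2$, and all edges have the same sum.

**(T)** $\psi:V\to\mathbb Z_3$, and every edge has sum $0$ or has labels $1111$ or $2222$.

*Proof.* Suppose first that $G(H)$ is disconnected. Colour the pairs red and blue so that both colours are closed families. They have the same twin classes. At any vertex, one colour has degree less than $2D$. By Lemma 2.2(b), we may therefore assume that some class is pure for red.

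Let $Z$ be the set of vertices outside the red-pure classes, and suppose $z\in Z$. By Lemma 2.2(c), all pairs between $Z$ and $V\setminus Z$ are blue. By Lemma 2.2(b), $z$ has red degree at least $2D$. So its blue degree is less than $2D$, and its blue neighbourhood lies in one class. This neighbourhood contains $V\setminus Z$, which is a nonempty union of classes, and therefore equals $V\setminus Z$. Hence $Z$ is a red clique whose vertices are twins. By Lemma 2.2(b) it is red-pure, a contradiction.

So all classes are red-pure, and there are two or three of them. The red graph is a disjoint union of cliques on single classes and complete bipartite graphs between two classes.

With two classes, the red pairs are exactly the split pairs or exactly the connate pairs. So all edges are even, and we have (P).

With three classes, the red graph cannot consist of three cliques, because an edge meeting all three classes would split into a red pair and a blue pair. So we can label the classes so that the red pairs are those labelled $00$ or $12$. An edge containing a red pair has sum $0$. Any other edge has labels $0111$, $0222$, $1111$ or $2222$. This gives (T).

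Now suppose $\chi$ is a proper colouring of $G(H)$ with values in $\mathbb Z_2$. For distinct vertices $a,b$, let
$$V_{ij}(a,b)=\{x\ne a,b:\chi(ax)=i,\ \chi(bx)=j\}.$$
If $x\in V_{ij}$, then $N_H(abx)\subseteq V_{1-j,1-i}$. So every nonempty cell has size at least $D$, and at most three cells are nonempty. Also, $V_{00}$ is empty if and only if $V_{11}$ is.

Call $(a,b)$ *mixed* if $\chi(ax)+\chi(bx)$ depends on $x$. In that case $V_{00}$, $V_{11}$ and exactly one of $V_{01},V_{10}$ are nonempty. Write $\deg$ for the degree in colour $1$. Both vertices of a mixed pair have degree between $D$ and $n-D$, and $\deg a\ge\deg b+D$ if $V_{10}(a,b)\ne\emptyset$.

Suppose $(a,b)$ is mixed, say with $V_{01}\ne\emptyset$. Choose $x\in V_{11}$, $y\in V_{01}$ and $z\in V_{00}$. The vertices $a,b$ show that $(x,y)$ and $(y,z)$ are mixed, each with a nonempty cell $V_{10}$. Hence $n-D\ge\deg x\ge\deg z+2D\ge3D$, a contradiction.

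So no pair is mixed. Fix a vertex $o$. The quantity $\chi(uv)+\chi(ou)+\chi(ov)$ is symmetric in $u,v$ and independent of $v$, so it is a constant $\sigma$. Put $\psi(u)=\chi(ou)$ for $u\ne o$, and $\psi(o)=\sigma$. Then $\chi(uv)=\psi(u)+\psi(v)+\sigma$ for all pairs, so every edge has sum $1$. This gives (P).

In each case, every label class contains the neighbourhood of a suitable triple. So it has size at least $\delta(H)$. ∎

We now prove Theorem 2. The necessity of the condition is [5, Proposition 3.1], which states that every bipartition of a Hamiltonian $4$-graph is even-good and odd-good.

For sufficiency, suppose that $\delta(H)\ge n/3-1$ and every bipartition is even-good and odd-good. By Theorem 3 and Lemma 6.1, we may assume that $H-W$ has a labelling $\psi$ as in (P) or (T), where $|W|\le C_4$. Put $V'=V\setminus W$, and call a pair *regular* if it lies in $V'$. Each label class has at least $n/3-O(1)$ vertices.

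### 6.2 Case (P)

Let $c\in\mathbb Z_2$ be the common sum of the edges of $H-W$. Each $v\in W$ lies in at least $(1/27-o(1))n^3$ edges whose other three vertices lie in $V'$ and use both labels. Choose $\psi(v)$ so that at least $n^3/60$ of these edges have sum $c$. Put $A=\psi^{-1}(1)$ and $B=\psi^{-1}(0)$.

Call an edge *right* if its sum is $c$, and *wrong* otherwise. Put $\theta=10^{-4}$, and call a pair *correct* if it lies in at least $\theta n^2$ right edges. Regular pairs are correct. Since $2(1/60-\theta)>1/40$, our choice of labels gives:

**(C)** For each $v\in V$ and each label, at least $n/40$ vertices $x\in V'$ with that label form a correct pair with $v$.

Let $S$ be a regular pair, and let $\tau$ be a type of pair with sum $c-\psi(S)$. If $\tau$ involves $Y\in\{A,B\}$, then (4) gives
$$d(S,\tau)\ge\frac n{3|Y|}-o(1).\tag{7}$$
We can always choose $\tau$ to involve the smaller class, and then the bound is at least $2/3-o(1)$. So any two regular pairs with the same sum have $\Omega(n^2)$ common regular neighbours. Stepping from correct pairs to regular pairs, and taking one extra step when needed, gives:

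**(J)** Let $p,p'$ be disjoint correct pairs, and suppose $c=1$ or $\psi(p)=\psi(p')$. Then they are joined by a path of $O(1)$ right edges whose interior lies in $V'$ and avoids any given $O(1)$ vertices. If $c=0$, we may also prescribe the parity of its length.

**Claim 6.2.** Suppose the pair $p$ is not correct, and let $F$ be a set of $O(1)$ vertices. Then there is a wrong edge $p_1\cup p_2$ avoiding $F\setminus p$, where $p_1,p_2$ are correct pairs and $\psi(p_1)=\psi(p)$.

*Proof.* Write $p=uv$. Let $Y$ be the label class in $V'$ whose vertices $y$ satisfy $\psi(p)+\psi(v)+\psi(y)\ne c$. Let $Y_0$ consist of those $y\in Y\setminus\{v\}$ for which $vy$ is not correct.

Suppose $|Y_0|\le n/4$. At most $40\theta n$ vertices $x$ are such that $uvx$ lies in more than $n/20$ right edges. By (C), we can choose $x\in V'\setminus(F\cup p)$ not among them, with $\psi(x)=\psi(v)$ and $ux$ correct. At least $n/3-n/20-O(1)>n/4$ vertices $y\in V'\setminus F$ complete $uvx$ to a wrong edge, and all of them lie in $Y$. Choose one outside $Y_0$, and take $p_1=ux$ and $p_2=vy$.

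Suppose $|Y_0|>n/4$. By (C), there are at least $(1/480-o(1))n^3$ triples $(y,y',z)$ such that $y\in Y_0$, $y'\in Y$, the pair $vy'$ is correct, and $vyy'z$ is an edge. At most $2\theta n^3$ of them give right edges, and $O(n^2)$ of them meet $F\cup W$. Choose any other triple, and take $p_1=yz$ and $p_2=vy'$. ∎

Consider disjoint paths of wrong edges, with $O(1)$ edges in total. If an end $p$ is not correct, remove the edge at that end, and add the edge from Claim 6.2 as a separate path. Each original edge is replaced at most once. Hence:

**(E)** The paths can be replaced by disjoint paths of wrong edges with correct ends, preserving the number of edges and the sums of the two blocks of each edge.

**The case $c=0$.** Here the wrong edges are the odd edges. We first find a path with correct ends that satisfies one of the following conditions:

(α) both ends are connate, and an even number of vertices of $A$ are uncovered;

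(β) both ends are split, and equally many vertices of $A$ and of $B$ are uncovered.

If $|A|$ is even or $|A|=|B|$, a single regular pair suffices. So assume neither holds.

If there are two disjoint odd edges, then by (E) we may assume that each consists of a correct split pair and a correct connate pair. Use (J) to join the two split pairs so that the resulting path has an odd number of split pairs. This gives (α).

Otherwise, even-goodness provides a path $p_1pp_2$ of odd edges in which either $p$ is split, or $p$ lies in a side that exceeds the other by two. Both $p_1$ and $p_2$ are correct, since otherwise Claim 6.2 would give two disjoint odd edges. This path satisfies (α) or (β), respectively.

Using (C) and (J), extend the path by right edges until it covers $W$ and has two distinct regular ends. All new pairs have the same sum as the ends, so (α) or (β) is preserved.

Under (α), use Lemma 3.1 to partition the uncovered vertices into connate pairs. By (7), every regular connate pair is adjacent to at least
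$$\frac{|A|}2\cdot\frac n{3|A|}+\frac{|B|}2\cdot\frac n{3|B|}-o(n)=\frac n3-o(n)$$
of them. Under (β), partition the uncovered vertices into split pairs; then (7) gives the same bound for every regular split pair. There are at most $n/2$ blocks in either case, so Lemma 3.2 completes the path to a Hamilton cycle.

**The case $c=1$.** Here the wrong edges are the even edges. Give a wrong edge of a path the sign $+1$ if its two blocks are connate, and $-1$ if they are split. Recall that $\rho\equiv n/2-2|A|\pmod4$.

Odd-goodness gives disjoint paths of wrong edges, with at most three edges in total, whose signs sum to $\rho$ modulo $4$. Indeed, a single even edge can always be divided into connate pairs, and a path of two even edges has sign sum $\pm2$. This deals with $\rho\le2$. If $\rho=3$ and some edge has exactly two vertices in $A$, divide that edge into split pairs. If there is no such edge, then all signs are $+1$.

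By (E), we may assume that all ends are correct. Using (C) and (J), combine these paths and the remaining vertices of $W$, by adding right edges, into one path $P$ of bounded length. Arrange that one end of $P$ is a regular split pair and the other is a regular connate pair.

Suppose $P$ has $x$ split pairs and $y$ connate pairs. Every right edge joins a split pair to a connate pair, so $y-x$ equals the sign sum. Hence
$$n/2-x-y\equiv n/2-2x-\rho\equiv2(|A|-x)\pmod4.$$
So the number of uncovered vertices is $4h$ for an integer $h$ with $h\equiv|A\setminus V(P)|\pmod2$. Also $h=n/4-O(1)$. Thus Lemma 3.1 lets us partition the uncovered vertices into $h$ split pairs and $h$ connate pairs.

By (7), every regular connate pair is adjacent to at least $(2/3-o(1))h$ of these split pairs. Since $|A||B|\ge(2/9-o(1))n^2$, every regular split pair is adjacent to at least
$$\sum_{Y\in\{A,B\}}\frac{|Y|-n/4}2\cdot\frac n{3|Y|}-o(n)=\frac n6\Big(2-\frac{n^2}{4|A||B|}\Big)-o(n)\ge\frac{7n}{48}-o(n)$$
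of these connate pairs. As $7/48>1/8$, the bipartite form of Lemma 3.2 completes $P$ to a Hamilton cycle.

### 6.3 Case (T)

We show that $H$ is always Hamiltonian in this case.

Each label class $V_j\subseteq V'$ has size $n/3+O(1)$. A triple in $V'$ not labelled $111$ or $222$ has all its neighbours in $V'$ inside the class that makes the sum zero. It therefore forms an edge with all but $O(1)$ vertices of that class. Consequently:

**(D)** Every regular pair of sum $t$ is adjacent to all but $O(n)$ regular pairs of sum $-t$.

*Flexible vertices.* Fix $0<\theta'\ll1/C_4$. For any pair $p$, let $\Sigma(p)$ be the set of $t\in\mathbb Z_3$ such that $p$ has at least $\theta'n^2$ regular neighbours of sum $t$.

Let $x\in V_0$ and $j\in\mathbb Z_3$. Choose a pair $T\subseteq V_j\setminus\{x\}$ that is adjacent to no pair $vx$ with $v\in W$ and $2j\notin\Sigma(vx)$. The neighbours of the triple $T+x$ in $V'$ lie in $V_j\setminus(T+x)$. This set has size $|V_0|-3$ if $j=0$, and $|V_j|-2$ otherwise. Summing the three codegrees gives
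$$n-3\le3\delta(H)\le n-|W|-7+\sum_{v\in W}|\Sigma(vx)|.$$
By pigeonhole, $\Omega(n)$ vertices $x\in V_0$ give the same sets $\Sigma_v=\Sigma(vx)$ for all $v\in W$. Call $v$ *flexible* if $|\Sigma_v|\ge2$. Then
$$\sum_{v\text{ flexible}}(|\Sigma_v|-1)\ge4.\tag{8}$$

Choose disjoint pairs $p_v=vx_v$, for $v\in W$, with $x_v\in V'$. For flexible $v$ we require $\psi(x_v)=0$ and $\Sigma(p_v)=\Sigma_v$. For the other vertices we require $1\in\Sigma(p_v)$. There are $\Omega(n)$ choices in the latter case too, by the codegree condition applied to the triples $vyz$ with $y\in V_0$ and $z\in V_1$.

*A short cycle.* We will construct a cycle $C_0$ of bounded length that covers $W$, has two consecutive regular pairs of sums $1$ and $2$, and leaves a set $U$ with
$$4\mid|U|\qquad\text{and}\qquad\psi(U)=0.\tag{9}$$

Give each $p_v$ two *ports* $t_v,t_v'\in\Sigma(p_v)$, using $(1,1)$ if $v$ is not flexible. Arrange the pairs $p_v$ cyclically so that facing ports $t,t'$ are both zero or both nonzero. By (D), we can join consecutive pairs $p_v$ by disjoint segments, each of at least two regular pairs, whose sums run $t,-t,t,\dots,t'$.

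Such a segment has label sum $-(t+t')$. Its number of blocks is odd if $t=t'\ne0$ and even if $t=-t'\ne0$, and it can have either parity if $t=t'=0$. Thus $\psi(V(C_0)\setminus W)$ equals a constant minus $\sum_v(t_v+t_v')$. To obtain (9), it suffices to show that this last sum and the parity of the length of $C_0$ can be prescribed independently.

Suppose two flexible vertices $u,u'$ have $0\in\Sigma_u\cap\Sigma_{u'}$. Give each of them one zero port and one nonzero port. Give every other flexible vertex two equal ports, and place those with zero ports between $p_u$ and $p_{u'}$. There is a segment with zero ports, so the parity is free.

The quantity $t_v+t_v'$ has $|\Sigma_v|-1$ possible values for $v\in\{u,u'\}$, and $|\Sigma_v|$ possible values for the other flexible vertices. By (8) and the Cauchy–Davenport inequality, the total takes every value in $\mathbb Z_3$.

Otherwise, (8) shows that at least three flexible vertices have $\{1,2\}\subseteq\Sigma_v$. Fix three of them, and give all other flexible vertices equal nonzero ports. When all ports are nonzero, the number of sign changes around the cyclic sequence of ports is even. So the length of $C_0$ has the same parity as the number of $v$ with $t_v\ne t_v'$.

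Give the first of our three vertices the ports $(1,1)$ or $(1,2)$ to set this parity. Give each of the other two the ports $(1,1)$ or $(2,2)$. Their joint contribution takes every value in $\mathbb Z_3$.

In both cases there is a segment with nonzero ports, so $C_0$ exists.

*Completion.* Delete from $C_0$ an edge between regular pairs of sums $1$ and $2$, leaving a path. Write $|U|=4h$ and $u_j=|U\cap V_j|$, and put
$$x_{02}=\frac{u_0+2h-u_1}3,\qquad x_{01}=u_0-x_{02},\qquad x_{11}=h-x_{02},\qquad x_{22}=h-x_{01}.$$
These are integers by (9). The first two equal $n/6+O(1)$, and the last two equal $n/12+O(1)$.

Lemma 3.1 partitions $U$ into $x_{ij}$ pairs labelled $ij$ for each of these four types. There are $h$ pairs of sum $1$ and $h$ pairs of sum $2$. By (D), the bipartite graph between them, including the two ends of the path, has minimum degree $h-o(n)$. Lemma 3.2 gives a Hamilton cycle.

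### 6.4 Sharpness

We use the standard divisibility barrier modulo $3$ (compare [9]). Put $d=\lfloor(n-8)/3\rfloor\ge n/3-4$. Take label classes with $|V_1|=d+2$, $|V_2|=d+3$ and $|V_0|=n-2d-5\ge d+3$. Let $H$ consist of all $4$-sets of sum $0$ in $\mathbb Z_3$. Then $\delta(H)\ge d$.

Summing over the edges of a Hamilton cycle would give $2\psi(V)=0$, whereas $\psi(V)=2$. So $H$ is not Hamiltonian.

Suppose some bipartition is not even-good or not odd-good. Then there are no two disjoint odd edges, or no three disjoint even edges. So for some set $F$ of at most eight vertices, all edges of $H-F$ have the same parity.

Any two vertices of $V_j\setminus F$ complete a common triple outside $F$ to an edge, so they lie on the same side. Comparing edges labelled $0000$, $0111$ and $0222$ then shows that all of $V\setminus F$ lies on one side. Hence there are three disjoint even edges, and the bipartition is odd-good.

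If the other side is empty, the bipartition is even-good. Otherwise, take $a$ on that side and $b\notin F$. The pair $ab$ has two disjoint neighbours outside $F$, which give two odd edges intersecting in a split pair. So the bipartition is even-good in this case too. This contradiction completes the proof of Theorem 2. ∎

## References

1. F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, *Random Structures Algorithms* 2 (1991).
2. P. Erdős, On extremal problems of graphs and generalized graphs, *Israel J. Math.* 2 (1964).
3. J. Fox and B. Sudakov, Dependent random choice, *Random Structures Algorithms* 38 (2011).
4. L. Gan, J. Han and B. Wang, Decision problem for Hamilton 2-cycles in 4-graphs, arXiv preprint, July 2026.
5. F. Garbe and R. Mycroft, Hamilton cycles in hypergraphs below the Dirac threshold, *J. Combin. Theory Ser. B* 133 (2018); arXiv:1609.03101.
6. H. Hàn, J. Han and Y. Zhao, Minimum degree thresholds for Hamilton $(k/2)$-cycles in $k$-uniform hypergraphs, *J. Combin. Theory Ser. B* 153 (2022).
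7. J. Han, Decision problem for perfect matchings in dense $k$-uniform hypergraphs, *Trans. Amer. Math. Soc.* 369 (2017).
8. M. Karpiński, A. Ruciński and E. Szymańska, Computational complexity of the Hamiltonian cycle problem in dense hypergraphs, *LATIN 2010*.
9. P. Keevash, F. Knox and R. Mycroft, Polynomial-time perfect matchings in dense hypergraphs, *Adv. Math.* 269 (2015); arXiv:1307.2608.
10. A. Lo and K. Markström, $F$-factors in hypergraphs via absorption, *Graphs Combin.* 31 (2015).
11. C. Reiher, V. Rödl, A. Ruciński, M. Schacht and E. Szemerédi, Minimum vertex degree condition for tight Hamiltonian cycles in 3-uniform hypergraphs, *Proc. London Math. Soc.* 119 (2019).
12. V. Rödl, A. Ruciński and E. Szemerédi, An approximate Dirac-type theorem for $k$-uniform hypergraphs, *Combinatorica* 28 (2008).
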